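\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathtt J}
\newcommand{\HD}{\mathtt{HD}}
\newcommand{\rc}{\mathbin{\lrcorner}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\frk}{\mathfrak}
\newcommand{\scr}{\mathscr}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\title{Sobolev and quasiconformal maps of jet spaces on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the B\"acklund theorem for jet spaces over Carnot groups without assuming smoothness. For Sobolev homeomorphisms, we show that each de-prolongation gains one horizontal derivative. This leads to a description of all local and global quasiconformal maps of these spaces, in the whole range where the B\"acklund theorem holds. We also answer a question of Nicolussi Golo and Warhurst on the domain of a prolongation, and we find the optimal step in their embedding theorem.
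\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
To a Carnot group $G$ and a vector space $W$, Nicolussi Golo and Warhurst \cite{NW} associate the spaces $\J^m=\J^m(G;W)$ of horizontal $m$-jets of functions $G\to W$. These are again Carnot groups; the case $G=\R^d$ goes back to \cite{Wa2}. It is proved in \cite{NW} that smooth contact maps prolong from $\J^m$ to an open subset of $\J^{m+1}$, and that smooth contact diffeomorphisms are prolongations of maps of $\J^0$ or $\J^1$.

The maps that occur in the metric geometry of Carnot groups, such as quasiconformal maps, are only of Sobolev class, and less is known about them. Xie \cite{Xie} classified the globally defined quasiconformal maps of $\J^m(\R;\R)$ for $m\ge2$, after Warhurst \cite{Wa1} had treated smooth ones. Kleiner, M\"uller and Xie \cite{KMX2} studied nonrigid Carnot groups, a class that contains all jet spaces. They proved that, outside the abelian and Heisenberg cases, quasiconformal maps are locally bi-Lipschitz and preserve a foliation up to an automorphism. They also pointed out that a description like Xie's is missing for these groups, both locally and globally.

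We give such a description for jet spaces over every Carnot group. It follows from a B\"acklund theorem for Sobolev maps that identifies the regularity of the underlying map.

\subsection{Detailed description of results}
Throughout, $G$ and $W$ are nontrivial, $\frk g=V_1\oplus\dots\oplus V_s$ is the Lie algebra of $G$, and $Q_n$ is the homogeneous dimension of $\J^n$. Set
\[
Z=\{v\in V_1:[v,V_1]=0\},\qquad
m_0=\begin{cases}1&\text{if $\dim W=1$ and $Z\ne0$,}\\0&\text{otherwise.}\end{cases}
\]
By \cite{NW}, smooth contact diffeomorphisms de-prolong locally to $\J^{m_0}$, and in general no further.

The prolongation in \cite{NW} of a contact map on $\Omega\subset\J^m$ is defined on an open set $\hat\Omega\subset\J^{m+1}$. The size of $\hat\Omega$ is left open there, in particular whether it projects onto $\Omega$ when $m=1$. Our first result answers this for diffeomorphisms.

\begin{thm}[Prolongation Theorem]\label{A}
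Let $m\ge0$, and consider a contact diffeomorphism between open subsets $\Omega,\Omega'$ of $\J^m$. In every fiber over $\Omega$, the set $\hat\Omega$ is the complement of a proper algebraic subset. In particular, $\hat\Omega$ projects onto $\Omega$. If $m>m_0$ or $Z=0$, it contains the whole fiber.
\end{thm}

A map is \emph{of class $S^{k,p}$} if the horizontal weak derivatives of its coordinates up to order $k$ are in $L^p_\loc$. A \emph{weak contact map} is a continuous map $F$ of class $S^{1,1}$ whose horizontal derivatives are horizontal almost everywhere. It is \emph{nondegenerate} if its horizontal differential $DF$ is invertible almost everywhere. The following is our main result.

\begin{thm}[de-Prolongation Theorem]\label{B}
Let $m>m_0$ and $k=m-m_0$. Let $\Omega\subset\J^m$ be open and let $F:\Omega\to\J^m$ be a nondegenerate weak contact map.
\begin{enumerate}
\item Locally, $F$ is the prolongation of a nondegenerate weak contact map $f$ of $\J^{m_0}$.
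\item Suppose that $F$ is injective and of class $S^{1,p}$, with $1<p\le\infty$. If $G$ is abelian, suppose also that $p<\infty$ and, when $k=1$, that $p>Q_{m_0}$. Then $f$ is locally injective and of class $S^{k+1,p}$, and $Df$ is continuous and everywhere invertible.
\end{enumerate}
Conversely, if $Q_{m_0}<p\le\infty$, every injective weak contact map of $\J^{m_0}$ of class $S^{k+1,p}$ with everywhere invertible differential has an injective, nondegenerate prolongation to $\J^m$ of class $S^{1,p}$.
\end{thm}

The converse shows that the gain of $k$ derivatives is optimal. Neither restriction on $p$ for abelian $G$ can be dropped, see Section~\ref{sec:ex}. We do not know whether (ii) holds for $p=1$ when $G$ is nonabelian.

Below, $\bar f$ denotes the first-layer component of $f$.

\begin{thm}[Quasiconformal maps]\label{C}
Let $m>m_0$ and $k=m-m_0$.
\begin{enumerate}
\item A homeomorphism between open subsets of $\J^m$ is locally quasiconformal if and only if it is locally the prolongation of an injective weak contact map $f$ of $\J^{m_0}$, with everywhere invertible differential, such that:
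\begin{itemize}
\item for $G$ nonabelian, $f$ is of class $S^{k+1,\infty}$;
\item for $G$ abelian, $f$ is of class $S^{k+1,p}$ for all $p<\infty$, and $X^{k+1}\bar f\wedge X\bar f\in L^\infty_\loc$ for all left-invariant horizontal fields $X$.
\end{itemize}
\item A homeomorphism $F:\J^m\to\J^m$ is quasiconformal if and only if
\begin{equation}\label{eq:global}
F(\J^mg(x))=\J^m(\Lambda\, g\circ\phi^{-1}+h)(\phi(x))
\end{equation}
for all smooth $g:G\to W$ and all $x\in G$. Here $\Lambda\in GL(W)$, $\phi$ is a graded automorphism of $G$ followed by a left translation, and the horizontal derivatives of order $m+1$ of $h:G\to W$ are in $L^\infty(G)$.
\end{enumerate}
\end{thm}

For $G=W=\R$, part (ii) is Xie's theorem. It is false for every $m\le m_0$, see Section~\ref{sec:ex}.

Finally, \cite{NW} embeds each stratified group of step $\sigma$ into a jet space over a group of step $\sigma-1$. We determine the least possible step.

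\begin{thm}[Embedding into jet spaces]\label{D}
Let $H$ be a stratified group with Lie algebra $\frk h_1\oplus\dots\oplus\frk h_\sigma$, and let $1\le t<\sigma$. Then $H$ is isomorphic to a stratified subgroup of a jet space over a group of step at most $t$ if and only if $\bigoplus_{j>t}\frk h_j$ is abelian. Thus $t=\lfloor\sigma/2\rfloor$ always suffices. For each $\sigma\ge2$ this bound is optimal.
\end{thm}

In particular, the stratified subgroups of classical jet spaces are exactly the metabelian stratified groups.

\subsection{Structure of the paper}
Section~\ref{sec:pre} collects notation and algebraic facts. Section~\ref{sec:pro} treats prolongation. Sections~\ref{sec:de} and~\ref{sec:reg} prove Theorem~\ref{B} for $p<\infty$. Section~\ref{sec:qc} deals with $p=\infty$ and Theorem~\ref{C}, and Section~\ref{sec:emb} with Theorem~\ref{D}. The examples are in Section~\ref{sec:ex}.

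\section{Preliminaries}\label{sec:pre}

\subsection{Notation choices}
We identify vectors with left-invariant fields, and we write $\scr U^j$ for the part of degree $j$ of an enveloping algebra. The following facts are from \cite{NW}.

The space $\HD^j$ consists of the $j$-linear maps $A(v_1,\dots,v_j)=v_j\cdots v_1g(e)$ on $V_1$, for $g:G\to W$ smooth. It is isomorphic to $\operatorname{Lin}(\scr U^j(G);W)$. Each $A\in\HD^j$ comes from a unique homogeneous polynomial $P_A$ of degree $j$. Set $v\rc A=A(\cdot,\dots,\cdot,v)$. The group $\J^n=G\times\HD^0\times\dots\times\HD^n$ has Lie algebra $\frk g\ltimes\HD^{\le n}$, with $[A,v]=v\rc A$, and first layer $E_n=V_1\oplus\HD^n$. Elements of $\HD^{\le n}$ act as constant fields, and $v\in V_1$ acts as
\begin{equation}\label{eq:v}
v_G+\sum_{j<n}(v\rc A^{j+1})\cdot\partial_{A^j},
\end{equation}
where $v_G$ is the field on $G$. A smooth section of $\J^n\to G$ is the jet of a function if and only if it is contact.

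The \emph{total derivative} $\partial_v$ is \eqref{eq:v} with the sum taken over all $j$. A bar denotes the first-layer component of a point; for $q=(x,A^0,\dots,A^n)$ we have $\bar q=\bar x+A^n$. We write points of $\J^{n+1}$ as $(q,A)\in\J^n\times\HD^{n+1}$, with projection $\pi(q,A)=q$, and we set
\[
v_A=v+v\rc A\in E_n,\qquad L_A=\{v_A:v\in V_1\},\qquad \pr_A(v+C)=C-v\rc A .
\]
So $\pr_A:E_n\to\HD^n$ has kernel $L_A$. The field $v$ of $\J^{n+1}$ is tangent to the slice $\J^n\times\{A\}$ and equals $v_A$ there. The section $\iota_A=\J^nP_A:G\to\J^n$ fixes the identity and sends the field $v$ to $v_A$, so it is a homomorphism.

\subsection{Sobolev maps}
For a weak contact map, $DF\,X=X\bar F$, and $XF$ is the left translate of this vector. We say that $F=F_m$ is a \emph{prolongation} of $f=F_n$ if there are weak contact maps $F_j$ of $\J^j$ with $\pi\circ F_{j+1}=F_j\circ\pi$. We use three known results on a Carnot group of homogeneous dimension $Q\ge2$.

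\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The differential of a weak contact map is almost everywhere the restriction of a graded Lie algebra homomorphism \cite{Vo,KMX1}.
\item\label{S2} A homeomorphism $F$ between open sets is locally quasiconformal if and only if it is a nondegenerate weak contact map of class $S^{1,Q}$ with $\|DF\|\,\|(DF)^{-1}\|\in L^\infty_\loc$. For global quasiconformality the bound is uniform. The inverse is then of the same kind, the chain rule holds almost everywhere, and the change of variables formula holds with the determinant of the automorphism in \ref{S1} \cite{Pa,HKST}.
\item\label{S3} For $1<p<\infty$ and $j\in\mathbb Z$, let $S^j_p$ be the global Sobolev space, with norm $\|\cdot\|_{j,p}$. Horizontal fields map $S^{j+1}_p$ to $S^j_p$. If $(X_i)$ is a basis of the first layer and $\scr R=(-1)^\nu\sum X_i^{2\nu}$, then $1+\scr R:S^{j+2\nu}_p\to S^j_p$ is an isomorphism. The Sobolev and Morrey embeddings hold with dimension $Q$ \cite{Fo}, \cite[Chapter 4]{FR}.
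\end{enumerate}
By Morrey's embedding, for $p>Q$ and $k\ge1$ the class $S^{k,p}$ is stable under products and composition with smooth functions.

Let $u$ be of class $S^{1,p}$ on $U\times\scr A\subset\J^{n+1}$. By Fubini's theorem,
\begin{equation}\label{eq:slice}
v_Au(\cdot,A)\in L^p_\loc(U)\quad\text{for almost every $A$ and all $v\in V_1$.}
\end{equation}
If $u$ does not depend on $A$, then Lemma~\ref{planes}(ii) below shows that it is of class $S^{1,p}$ on $U$.

\subsection{The planes $L_A$ and graded automorphisms}

\begin{lemma}\label{planes}
\begin{enumerate}
\item If $X\in E_n\setminus\HD^n$, then $\Sigma_X=\{A:X\in L_A\}$ is a nonempty affine space of codimension $\dim\HD^n$, and $\bigcap_{A\in\Sigma_X}L_A=\R X$. Moreover $\bigcap_AL_A=0$.
\item If $\scr A\subset\HD^{n+1}$ has positive measure, the planes $L_A$ with $A\in\scr A$ span $E_n$, and only scalar maps preserve all of them.
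\item If $T$ is a graded automorphism of $\J^n$ and $TL_A\cap\HD^n=0$, then $TL_A=L_B$ for a unique $B\in\HD^{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\ne0$, the map $A\mapsto v\rc A$ is the transpose of left multiplication by $v$ in the enveloping algebra. That algebra has no zero divisors, so the map is onto $\HD^n$. Fix $w_0\in W\setminus\{0\}$. For $\alpha\in V_1^*$, the form $A_\alpha=\alpha^{\otimes(n+1)}\otimes w_0$ is in $\HD^{n+1}$, with $P_{A_\alpha}=\alpha(\bar x)^{n+1}w_0/(n+1)!$. We have
\begin{equation}\label{eq:cap}
\bigcap_{\alpha(v)=0}L_{A+A_\alpha}=\R\,v_A .
\end{equation}
These two facts give (i).

In (ii), annihilating or preserving $L_A$ is a polynomial condition on $A$, so we may take $\scr A=\HD^{n+1}$. By (i), the planes cover $E_n\setminus\HD^n$, and every vector of this set is an eigenvector of a map that preserves them.

In (iii), the $G$-component $\theta$ of $T\circ\iota_A$ is a graded automorphism of $G$. Hence $T\circ\iota_A\circ\theta^{-1}$ is a contact section through the identity, so it is the jet of a function. Take for $B$ the derivative of order $n+1$ of this function at $e$.
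\end{proof}

The next lemma is the algebraic content of the B\"acklund theorem of \cite{NW}.

\begin{lemma}\label{aut}
Graded automorphisms of $\J^n$ preserve $\HD^n$ if $n>m_0$, and they preserve $Z\oplus\HD^n$ if $n\le m_0$.
\end{lemma}
\begin{proof}
For $n\ge2$, we have $\HD^n=\{X\in E_n:[X,[X,E_n]]=0\}$, because $v\rc v\rc\HD^n\ne0$ when $v\neq 0$. For $n=0$, the space $Z\oplus W$ is the central part of $E_0$.

For $n=1$, consider the rank of $\operatorname{ad}_X$ on $E_1$. It is $1$ for $X=\alpha\otimes w\neq0$. If $X$ has $V_1$-component $v\ne0$, it is at least $\dim W$, and it is larger when $v\notin Z$. So the vectors of rank at most $1$ span $\HD^1$ if $\dim W>1$, and they span $Z\oplus\HD^1$ if $\dim W=1$.
\end{proof}

\section{Prolongation of Contact Maps}\label{sec:pro}

\subsection{The domain of the prolongation}
Let $f$ be a weak contact map on $U\subset\J^n$. Let $N(q,A)v$ be the $V_1$-component of $Df(q)v_A$. The domain defined in \cite{NW} is $\hat U=\{(q,A):\det N(q,A)\ne0\}$.

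\begin{proof}[Proof of Theorem~\ref{A}]
We write $f$ for the map and $n$ for the order. Fix $q$ and let $T=Df(q)$, which comes from a graded automorphism. The function $A\mapsto\det N(q,A)$ is a polynomial, and it is nonzero exactly when $L_A$ is transversal to $T^{-1}\HD^n$. If $n>m_0$ or $Z=0$, this holds for all $A$ by Lemma~\ref{aut}. In the remaining cases we need one such $A$.

If $n=0$, the planes $L_A$ form a dense subset of the Grassmannian, so such an $A$ exists.

If $n=m_0=1$, the $W$-component of the bracket is a symplectic form on $E_1=V_1\oplus V_1^*$. The subspace $T^{-1}V_1^*$ is abelian, hence Lagrangian. Any two Lagrangian subspaces have a common Lagrangian complement. A Lagrangian complement of $V_1^*$ is the graph of a symmetric form $A$, and symmetric forms belong to $\HD^2$.
\end{proof}

\subsection{Prolongation of Sobolev maps}
Let $F^j$ be the $\HD^j$-component of a prolongation of $f$. The contact condition reads
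\begin{equation}\label{eq:rec}
Nv\rc F^{j+1}=\partial_vF^j,\quad\text{that is,}\quad DF_j\,v_{A^{j+1}}=(Nv)_{F^{j+1}}\qquad(j\ge n).
\end{equation}
Here $N=N(q,A)$, with $q\in\J^n$ and $A=A^{n+1}$, at every level. If $Df$ is continuous and invertible, it follows that $Df(q)L_A=L_{F^{n+1}(q,A)}$ everywhere. So every prolongation lives over $\hat U$.

\begin{proposition}\label{prolong}
Let $f$ be a weak contact map of class $S^{l,p}$, with $l\ge2$ and $p>Q_n$, and with $Df$ everywhere invertible. Over $\hat U$, define multilinear maps $F^{n+1},\dots,F^{n+l}$ by \eqref{eq:rec}.
\begin{enumerate}
\item $F^{n+i}$ is a smooth function of the point and of the derivatives of $f$ of order at most $i$. For $2\le i\le l$ and $X_j=(v_j)_A$,
\begin{equation}\label{eq:top}
F^{n+i}(\cdot,Nv_1,\dots,Nv_i)=\Gamma\,\pr_A\big((Df)^{-1}X_i\cdots X_1\bar f\big)+R_i .
\end{equation}
Here $\Gamma\in GL(\HD^n)$ is a smooth function of $(A,Df)$, and $R_i$ is a smooth function of the point and of the derivatives of $f$ of order less than $i$.
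\item For $i<l$, these maps define the unique prolongation $F_{n+i}$ of $f$. It is of class $S^{l-i,p}$, and it is injective if $f$ is. Its differential is block triangular, with continuous invertible diagonal blocks. The remaining block is $v\mapsto Nv\rc F^{n+i+1}|_{A^{n+i+1}=0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim in (i) follows by induction. Let $B=F^{n+1}$. Then $\pr_B(X_1\bar f)=0$, and the $V_1$-component of $X_1\bar f$ is $Nv_1$. Applying $\partial_{v_2}$ gives
\[
Nv_1\rc Nv_2\rc F^{n+2}=\pr_B\big(X_2X_1\bar f+(v_1\rc v_2\rc A^{n+2})\bar f\big).
\]
Now apply $\partial_{v_3},\dots,\partial_{v_i}$ in turn. The only term with $i$ derivatives of $f$ that arises is $\pr_B(X_i\cdots X_1\bar f)$. The surjections $\pr_B\circ Df$ and $\pr_A$ have the same kernel, so $\pr_B\circ Df=\Gamma\pr_A$. This proves \eqref{eq:top}.

For (ii), suppose that $F_j$ has been constructed, with $j<n+l-1$. Then $DF_j$ is continuous and invertible, so it comes from a graded automorphism at every point. By Lemma~\ref{planes}(iii), $F^{j+1}$ takes values in $\HD^{j+1}$. By \eqref{eq:rec}, $F_{j+1}=(F_j,F^{j+1})$ is contact. The diagonal blocks of $DF_{j+1}$ are $N$ and $\partial F^{j+1}/\partial A^{j+1}$. Since $A^{j+1}\mapsto DF_jL_{A^{j+1}}$ is an injective immersion into the Grassmannian, the second block is invertible and $F_{j+1}$ is injective on fibers.
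\end{proof}

With $l=k+1$, this proves the converse part of Theorem~\ref{B}. The proof of Theorem~\ref{A} applies to these maps too.

\section{De-prolongation of Weak Contact Maps}\label{sec:de}

That the Pansu differential forces a foliation to be preserved is the starting point of \cite{Xie,KMX2}. Here we also need to control the quotient map.

\begin{proposition}\label{descend}
Let $U\subset\J^n$ be open, and let $\scr A\subset\HD^{n+1}$ be open and convex. Let $F:U\times\scr A\to\J^{n+1}$ be a nondegenerate weak contact map of class $S^{1,p}$, $p\ge1$, such that $DF$ preserves $\HD^{n+1}$ almost everywhere. Then $F(q,A)=(f(q),B(q,A))$, where $f$ is a nondegenerate weak contact map of class $S^{1,p}$. For almost every $q$,
\begin{equation}\label{eq:LB}
Df(q)L_A=L_{B(q,A)}\qquad\text{for all }A\in\scr A .
\end{equation}
If $F$ is injective, then $f$ is locally injective.
\end{proposition}
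\begin{proof}
The $A$-derivatives of $\pi\circ F$ vanish, so $\pi\circ F=f\circ\pi$. By \eqref{eq:slice}, $f$ is of class $S^{1,p}$. For almost every $(q,A)$, the derivative $v_Af$ is the left translate of $(Nv)_{B(q,A)}$. So $f$ is contact, by Lemma~\ref{planes}(ii). Almost everywhere, the diagonal blocks $N$ and $\partial_AB$ of $DF$ are invertible. In particular, \eqref{eq:LB} holds for almost every $(q,A)$.

For almost every $q$, let $\eta\in E_n^*$ annihilate the image of $Df(q)$. Then $\eta(v+v\rc B(q,A))=0$ for all $v$ and $A$. Differentiating in $A$ shows that $\eta$ vanishes on $V_1\rc\HD^{n+1}=\HD^n$, and then also on $V_1$. So $Df(q)$ is invertible, and \eqref{eq:LB} extends to all $A$ by continuity.

Suppose that $F$ is injective, and fix $(q_0,A_0)$. The injective map $B(q_0,\cdot)$ has degree $\pm1$ at $B_0=B(q_0,A_0)$ on a ball around $A_0$. Hence $B(q,\cdot)$ takes the value $B_0$ for all $q$ near $q_0$. If two such points have the same image under $f$, then two points above them have the same image under $F$. So they coincide.
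\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
By \ref{S1} and Lemma~\ref{aut}, Proposition~\ref{descend} applies locally at each of the levels $m,m-1,\dots,m_0+1$.
\end{proof}

\section{Regularity of the De-prolonged Map}\label{sec:reg}

The top component of a prolongation sees $Df$ only up to a scalar, and it is differentiable only along the planes $L_A$. We recover the missing derivatives from an estimate of Korn type. For related coercive estimates on Carnot groups, see \cite{IV}. In this section $E=E_n$ and $Q=Q_n$.

\subsection{A representation formula}

\begin{lemma}\label{korn}
Let $\scr E$ be a finite-dimensional space. Let $a(t):\scr E\to\HD^n$ be linear maps that depend polynomially on $t=(v,A)\in V_1\times\HD^{n+1}$ and satisfy $\bigcap_t\ker a(t)=0$. Set $X(t)=v_A$. Let $l\ge1$, and let $\scr T$ be a set of parameters of positive measure. Then there are finitely many $t_i\in\scr T$ such that, with $X_i=X(t_i)$ and $a_i=a(t_i)$,
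\begin{equation}\label{eq:korn}
w=K_0w+\sum_iK_iX_i^la_iw\qquad\text{for all }w\in L^p(\J^n;\scr E).
\end{equation}
The operators $K_0:S^j_p\to S^{j+1}_p$ and $K_i:S^j_p\to S^{j+l}_p$ are bounded for all $j\in\mathbb Z$ and $1<p<\infty$.
\end{lemma}
\begin{proof}
Let $\scr U$ be the enveloping algebra of $\J^n$. Let $I\subset\scr U\otimes\scr E^*$ be the left submodule generated by the components of $X(t)^la(t)$, for all $t$. These components are polynomial in $t$, so finitely many $t_i\in\scr T$ suffice to generate $I$.

Fix $t_0$ and let $X=X(t_0)$. In $\scr M=(\scr U\otimes\scr E^*)/I$, let $\scr N$ be the set of elements killed by a power of $X$. Since $X^\nu Y=\sum_j\binom\nu j(\operatorname{ad}_X^jY)X^{\nu-j}$ and $\operatorname{ad}_X$ is nilpotent, $\scr N$ is a submodule. Clearly $X$ acts injectively on $\scr M/\scr N$.

Let $\beta(t)\in\scr M/\scr N$ be the class of a component of $a(t)$. Then $X(t)^l\beta(t)=0$ for all $t$. If $\beta\neq0$, its lowest nonzero homogeneous part in $t-t_0$ is killed by $X^l$, which is impossible. So $\beta=0$. The components of the maps $a(t)$ span $\scr E^*$, and therefore $\scr N=\scr M$.

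Choose a basis of $E$ made of vectors $X(t_0)$, and form $\scr R$ as in \ref{S3}. For large $\nu$ we obtain $\scr R\otimes\scr E^*\subset I$. Thus $\scr Rw=\sum_i\scr D_iX_i^la_iw$, and we may take the $\scr D_i$ homogeneous of degree $2\nu-l$. Set $K_0=(1+\scr R)^{-1}$ and $K_i=K_0\scr D_i$.
\end{proof}

\subsection{The gain of derivatives}
By Proposition~\ref{descend}, the next result contains Theorem~\ref{B}(ii) for $p<\infty$.

\begin{proposition}\label{reg}
Let $n\le m_0$ and $m=n+k$ with $k\ge1$. Let $F_n=f,\dots,F_m=F$ be successive prolongations, all injective, nondegenerate and of class $S^{1,p}$, with $1<p<\infty$. If $G$ is abelian and $k=1$, assume $p>Q$. Then $f$ is of class $S^{k+1,p}$, and $Df$ is continuous and everywhere invertible.
\end{proposition}
\begin{proof}
We work near a point, on product neighborhoods that we shrink as needed. Write $F_{n+1}=(f,B)$ on $U\times\scr A$, so that \eqref{eq:LB} holds.

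\smallskip\noindent\emph{Step 1: $Df=\lambda M$ almost everywhere, with $\lambda$ scalar and $M:U\to GL(E)$ continuous.}
Fix $q_0\in U$ and let $\beta=B(q_0,\cdot)$, a continuous injective map. Take $q_i\to q_0$ at which \eqref{eq:LB} holds, and let $M_0$ be a limit of $Df(q_i)/\|Df(q_i)\|$. Then $M_0\ne0$, and $M_0L_A\subset L_{\beta(A)}$ for all $A\in\scr A$.

We claim that $M_0$ is invertible. Choose $A\in\scr A$ and $X\in L_A$ with $M_0X\ne0$. The map $\beta$ sends $\Sigma_X\cap\scr A$ into $\Sigma_{M_0X}$, which has the same dimension. By invariance of domain, the image is relatively open. Let $K\in\ker M_0$. For small $\eps>0$, the space $\Sigma_{X+\eps K}$ passes near $A$, and $\beta$ sends its points near $A$ into that same relatively open set. Since $\beta$ is injective, these points lie in $\Sigma_X$. Hence $\Sigma_{X+\eps K}=\Sigma_X$. Lemma~\ref{planes}(i) gives $K\in\R X$, so $K=0$.

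Thus at every $q$ there is an invertible $M(q)$ with $M(q)L_A=L_{B(q,A)}$ for all $A\in\scr A$. By Lemma~\ref{planes}(ii), it is unique up to a scalar. The same limit argument now shows that its class is continuous in $q$. Near $q_0$ we normalize $M=M_0(I+\xi)$, with $\xi$ continuous and trace-free and $\xi(q_0)=0$.

\smallskip\noindent\emph{Step 2: $M$ is of class $S^{1,p}$.}
Let $t=(v,A)$. For small $\xi$, let $\Phi_t(\xi)$ be $\pr_A$ of the vector of $(I+\xi)L_A$ whose $V_1$-component is $v$. Then
\[
\Phi_t(\xi)=a(t)\xi+O(|\xi|^2),\qquad a(t)\xi=\pr_A(\xi v_A).
\]
By Lemma~\ref{planes}(ii), the maps $a(t)$ have no common kernel on trace-free matrices. Since $(I+\xi(q))L_A=M_0^{-1}L_{B(q,A)}$, the quantity $\Phi_t(\xi(q))$ is a smooth function of $B(q,A)$. By \eqref{eq:slice}, $X(t)\Phi_t(\xi)$ is in $L^p$ near $q_0$ for almost every $t\in V_1\times\scr A$. Apply Lemma~\ref{korn} to these parameters, with $l=1$.

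Given $\eps>0$, write $\Phi_{t_i}=a_i+\Theta_i$ near $0$, where $\Theta_i$ is smooth, compactly supported and $\eps$-Lipschitz, and $\Theta_i(0)=0$. Let $\chi\ge0$ be a smooth cutoff equal to $1$ near $q_0$, with support so small that these identities apply to $\xi(q)$. Define $\Psi_i(w)=\chi\,\Theta_i(w/\chi)$, extended by $0$ where $\chi=0$. This expression is $\eps$-Lipschitz in $w$ and Lipschitz in $\chi$. Therefore
\[
\|\Psi_i(w)-\Psi_i(w')\|_p\le\eps\|w-w'\|_p,\qquad \|\Psi_i(w)\|_{1,p}\le C\eps\|w\|_{1,p}+C_{\eps,\chi}.
\]
By \eqref{eq:korn}, the function $w=\chi\xi$ solves
\[
w=g-\sum_iK_iX_i\Psi_i(w),\qquad g=K_0(\chi\xi)+\sum_iK_iX_i\big(\chi\Phi_{t_i}(\xi)\big)\in S^1_p .
\]
For small $\eps$, the right-hand side is a contraction of $L^p$ that preserves a large ball of $S^1_p$. This ball is closed in $L^p$, so it contains the unique fixed point $\chi\xi$.

\smallskip\noindent\emph{Step 3: the case $k=1$.}
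It remains to show that $\lambda$ is continuous, nonvanishing and of class $S^{1,p}$. Then $Df$ is of class $S^{1,p}$, and $f$ is of class $S^{2,p}$.

Suppose first that $G$ is nonabelian. Let $\frk r=Z\oplus\HD^n$, and let $\rho:E\to E/\frk r\ne0$ be the quotient map. By Lemma~\ref{aut}, $Df$ and $M$ preserve $\frk r$. So $\rho\bar f$ is killed by the Lie algebra generated by $\frk r$. This algebra contains $\HD^{\le n}$, because $Z\neq0$ when $n=1$. Hence
\begin{equation}\label{eq:base}
\text{$\rho\bar f$ and the map induced by $Df$ on $E/\frk r$ depend only on $x\in G$.}
\end{equation}
Divide $M$ by a nonvanishing entry of the matrix that it induces on $E/\frk r$. Then $\lambda=\lambda(x)$. Fix $Y\in\HD^n\setminus\{0\}$ and integrate $Y\bar f=\lambda MY$ over the fiber $\HD^{\le n}$ against a fixed bump function $\chi\geq0$ with small support. This gives
\[
\lambda(x)\int\chi\,MY=-\int(Y\chi)\bar f .
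\]
By \eqref{eq:v} and integration by parts in the fiber, both integrals are continuous functions of class $S^{1,p}$ on $G$. The first does not vanish. So $\lambda$ is continuous and of class $S^{1,p}$. If $\lambda(x)=0$, then $f$ is constant on a segment in the direction $Y$, contrary to injectivity.

Suppose now that $p>Q$. Each $M(q)$ comes from a graded automorphism, and we rescale $M$ so that the determinant of this automorphism is $\pm1$. This keeps $M$ in $S^{1,p}$. By \ref{S2}, $f$ is locally quasiconformal with Jacobian $|\lambda|^Q$. Let $\mu=|\lambda|^Q/\lambda\in L^{p/(Q-1)}_\loc$. Changing variables in $\int X(\varphi\circ f^{-1})=0$ gives the Piola identity
\[
\int\mu\,(M^{-1}X)\varphi=0\qquad(X\in E,\ \varphi\in C^\infty_c).
\]
By density it holds for compactly supported $\varphi\in S^1_p$. In a basis $(Y_j)$ of $E$, take $X=Y_j$ and $\varphi=M_{jl}\psi$ with $\psi\in C_c^\infty$, and sum over $j$. We get
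\[
Y_l\mu=b_l\mu,\qquad b_l=\sum_{i,j}(M^{-1})_{ij}Y_iM_{jl}\in L^p_\loc .
\]
The functions $\frac12\log(\mu^2+\eps)$ have horizontal gradient bounded by $|b|$. By Morrey's inequality they are locally equicontinuous. They converge almost everywhere to $\log|\mu|$, which is therefore locally bounded. So $\mu$ is of class $S^{1,p}$, continuous and nowhere zero. The same holds for $\lambda=\operatorname{sgn}(\mu)|\mu|^{1/(Q-1)}$.

\smallskip\noindent\emph{Step 4: the case $k\ge2$.}
Fix a finite $r>\max\{p,Q\}$. We first show that $f$ is of class $S^{1,r}$. Apply Lemma~\ref{korn} with $a(t)=\pr_A$ and $l=1$. Let $w=\chi M_0^{-1}\bar f$ for a cutoff $\chi$. Write $M^{-1}M_0=I+\Delta$ on its support, with $\|\Delta\|_\infty\le\eps$. Since $\pr_A(M^{-1}v_A\bar f)=0$, the functions $a_i(I+\Delta)X_iw$ are bounded and compactly supported. By \eqref{eq:korn},
\[
w+\sum_iK_ia_i\Delta X_iw\in S^1_p\cap S^1_r .
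\]
For small $\eps$, the operator on the left is invertible on both $S^1_p$ and $S^1_p\cap S^1_r$. So $w\in S^1_r$.

Thus $N\in L^r_\loc$. Since $F^m$ is continuous, \eqref{eq:rec} and Lemma~\ref{planes}(ii) show that $F_{m-1}$ is of class $S^{1,r}$, and then so are the lower $F_j$. By induction on $k$, the map $f$ is of class $S^{k,r}$, and $Df$ is continuous and invertible.

Take $i=k$ and $v_1=\dots=v_k=v$ in \eqref{eq:top}, and set $X=v_A$. We see that $\pr_A((Df)^{-1}X^k\bar f)$ is of class $S^{1,p}$ on $\J^m$. It depends only on $(q,A)$, so it is of class $S^{1,p}$ on $\J^{n+1}$. By \eqref{eq:slice},
\[
X\pr_A\big((Df)^{-1}X^k\bar f\big)\in L^p_\loc\qquad\text{for almost every }(v,A)\in V_1\times\scr A.
\]
Apply Lemma~\ref{korn} to these parameters, with $a(t)=\pr_A$ and $l=k+1$. Now let $w=\chi Df(q_0)^{-1}\bar f$, and write $(Df)^{-1}Df(q_0)=I+\Delta$ on the support of $\chi$, with $\Delta\in S^1_r$ and $\|\Delta\|_\infty\le\eps$. Then $X_ia_i(I+\Delta)X_i^kw\in L^p$, and so
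\[
w+\scr Lw\in S^{k+1}_p,\qquad\text{where }\scr L=\sum_iK_iX_ia_i\Delta X_i^k .
\]
Let $1/p'=1/p-1/r$. Since $r>Q$, the Sobolev inequality and scaling give $\|u\|_{p'}\le\delta\|u\|_{1,p}+C_\delta\|u\|_p$ for all $\delta>0$. With H\"older's inequality we get, for small $\eps$ and all $u$,
\[
\|\scr Lu\|_{k,p}\le\tfrac14\|u\|_{k,p},\qquad\|\scr Lu\|_{k+1,p}\le\tfrac12\|u\|_{k+1,p}+C\|u\|_{k,p}.
\]
So $\scr L$ is a contraction on $S^k_p$, and also on $S^{k+1}_p$ for the norm $\|\cdot\|_{k+1,p}+4C\|\cdot\|_{k,p}$. Hence $w\in S^{k+1}_p$. Thus $Df$ is of class $S^{k,p}$. Since the horizontal derivatives of $f$ are left translates of $Df$, the map $f$ is of class $S^{k+1,p}$.
\end{proof}

\section{Quasiconformal Maps}\label{sec:qc}

\subsection{The local description}
Let $n=m_0$ and $k=m-n$. A locally quasiconformal map of $\J^m$ is of class $S^{1,Q_m}$, and $Q_m>Q_n$. By Propositions~\ref{descend} and~\ref{reg}, it is locally the prolongation of an injective $f$ of class $S^{k+1,p}$, with $p>Q_n$ and $Df$ invertible. The same is true of an injective nondegenerate weak contact map of class $S^{1,\infty}$.

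Let $F$ be the prolongation of any such $f$. By Proposition~\ref{prolong}(ii) and \ref{S2}, $F$ is locally quasiconformal if and only if the off-diagonal block of $DF$ is locally bounded, that is, if and only if $F$ is of class $S^{1,\infty}$. By \eqref{eq:top} with $i=k+1$, this is equivalent to
\begin{equation}\label{eq:crit}
\pr_A\big((Df)^{-1}X_{k+1}\cdots X_1\bar f\big)\in L^\infty_\loc\qquad\text{for all $A$ and all }X_j\in L_A .
\end{equation}
The expression is polynomial in $A$, which is why we may require it for all $A$.

If $G$ is abelian, so is each $L_A$. By polarization it suffices to take all $X_j$ equal to one vector $X$. By Lemma~\ref{planes}(i), condition \eqref{eq:crit} then says that $X^{k+1}\bar f\wedge X\bar f\in L^\infty_\loc$ for $X\notin\HD^n$. This expression is polynomial in $X$, so the condition holds for all $X$. Proposition~\ref{reg} applies with every finite $p$, and Theorem~\ref{C}(i) follows for abelian $G$.

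The next proposition completes the proofs of Theorem~\ref{B} and Theorem~\ref{C}(i).

\begin{proposition}
If $G$ is nonabelian and \eqref{eq:crit} holds, then $f$ is of class $S^{k+1,\infty}$.
\end{proposition}
\begin{proof}
Let $\rho$ be as in \eqref{eq:base}. Let $\scr S$ be the space of homogeneous polynomials $w:\J^n\to E_n$ of degree $k+1$ such that $\rho w$ depends only on $x\in G$. Let $\scr K\subset\scr S$ be the subspace defined by $\pr_A(X_{k+1}\cdots X_1w)=0$ for all $A$ and all $X_j\in L_A$.

We claim that every $w\in\scr K$ has the form $w(q)=c(x)\bar q$, with $c$ a homogeneous polynomial of degree $k$ on $G$. The polynomial $\pr_A\circ w\circ\iota_A$ is homogeneous of degree $k+1$, and its derivatives of that order vanish. So $w(\iota_A(x))\in L_A$. Let $q=\iota_A(x)$ with $\bar x\ne0$. If $\alpha(\bar x)=0$, then $\iota_{A+A_\alpha}(x)=q$ as well. By \eqref{eq:cap}, $w(q)\in\R(\bar x)_A=\R\bar q$.

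These points $q$ fill a nonempty open set. This is clear for $n=0$. For $n=1$ we have $W=\R$. Take $x$ with $\bar x\ne0$ and with second-layer exponential coordinate $x_2\ne0$. The $1$-jets at $x$ of quadratic forms $P$ in $\bar x$ fill the hyperplane $2P(x)=vP(x)$, where $v=\bar x$. A linear form $P$ in $x_2$ with $P(x)\ne0$ has $vP(x)=0$, so its jet lies outside this hyperplane. Hence $A\mapsto\iota_A(x)$ is onto the fiber.

It follows that $w\wedge\bar q=0$ identically. The coordinates of $\bar q$ are pairwise coprime, so $w=c\,\bar q$ for a polynomial $c$. Since $\rho w=c\,\rho\bar x$ depends only on $x$, so does $c$. The claim is proved.

For almost every $q$, define a homogeneous polynomial $w_q$ of degree $k+1$ by
\[
\scr Dw_q(e)=Df(q)^{-1}\scr D\bar f(q)\qquad\text{for all }\scr D\in\scr U^{k+1}(\J^n).
\]
By \eqref{eq:base}, $w_q\in\scr S$, and $\rho w_q$ depends on $q$ only through its projection to $G$. By \eqref{eq:crit}, the distance from $w_q$ to $\scr K$ is locally bounded. Apply to $\rho w_q$ a fixed linear left inverse of the injective map $c\mapsto c\,\rho\bar x$. We obtain polynomials $c_q$, depending only on the projection of $q$ to $G$, such that $w_q(q')=c_q(x')\bar q'+O(1)$.

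Fix $Y\in\HD^n\setminus\{0\}$ and $\scr D\in\scr U^k(G)\subset\scr U^k(\J^n)$. By \eqref{eq:v}, the operator $Y\scr D$ sends $c(x)\bar q$ to $(\scr Dc)\,Y$. Therefore
\[
Y\scr D\bar f(q)=\scr Dc_q(e)\;Y\bar f(q)+O(1).
\]
The factor $\scr Dc_q(e)$ is constant in the direction $Y$. Integrating over a segment of fixed small length $\tau$ gives, for almost every $q$,
\[
\scr D\bar f(q+\tau Y)-\scr D\bar f(q)=\scr Dc_q(e)\big(\bar f(q+\tau Y)-\bar f(q)\big)+O(1).
\]
The left-hand side is continuous. The difference of values of $\bar f$ is bounded away from zero, because $Y\bar f$ is continuous and nonzero. So $c_q$ is locally bounded. Hence so are $w_q$ and all derivatives of $\bar f$ of order $k+1$.
\end{proof}

\subsection{The global description}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
Let $F$ be given by \eqref{eq:global}. The diagonal blocks of $DF$ are constant. The remaining block is, up to constant invertible factors, the derivative of order $m+1$ of $h$. So $F$ is quasiconformal if and only if this derivative is bounded. It remains to show that a quasiconformal $F$ has the form \eqref{eq:global} with $h$ of class $S^{m+1,p}$ for some $p>Q_0$.

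\smallskip\noindent\emph{Reduction to $\J^0$.}
We apply Proposition~\ref{descend} with $\scr A=\HD^{j+1}$. By \eqref{eq:LB} and Lemma~\ref{planes}(i), the differential of the resulting map $F_j$ sends $E_j\setminus\HD^j$ into itself. So it preserves $\HD^j$, and we can continue down to $j=0$, whatever the value of $m_0$. We arrive at
\[
f(x,u)=(\phi(x),\Psi(x,u)),\qquad (x,u)\in G\times W .
\]
The same holds for $F^{-1}$. So all the $F_j$ are homeomorphisms, and $\phi$ has an inverse $\psi$. By Proposition~\ref{reg}, $f$ and $f^{-1}$ are of class $S^{m+1,p}$ with $p=Q_m$, and their differentials are continuous and invertible. Here $N=D\phi(x)$.

\smallskip\noindent\emph{The map $\Psi$ is affine in $u$.}
Define $F^j$ for $j\le m+1$ by \eqref{eq:rec}. It is a polynomial in $A^1,\dots,A^j$ whose coefficients depend on $(x,u)$. By \ref{S2}, the off-diagonal block of $DF$ is bounded by a constant times $\|N(x)\|$. So, for almost every $x$, the function $F^{m+1}|_{A^{m+1}=0}$ is essentially bounded in $(u,A^1,\dots,A^m)$. In particular it does not depend on $A^1,\dots,A^m$.

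Give $A^i$ weight $i$, and set $a_i=A^i(v,\dots,v)$ for a fixed $v\ne0$. In $\partial_v$, the term $v_G$ preserves weight and the other terms raise it by one. By induction, $F^j(Nv,\dots,Nv)$ has weight at most $j$, and its part of weight $j$ is the Fa\`a di Bruno expansion of
\[
\frac{d^j}{dt^j}\Big|_{t=0}\Psi\Big(x,u+\sum_{i\ge1}\frac{t^i}{i!}a_i\Big).
\]
For $j=m+1$, the quadratic terms of this expansion are $\frac12\sum_{i=1}^m\binom{m+1}i\partial_u^2\Psi(a_i,a_{m+1-i})$. They must vanish. Taking all $a_i$ equal gives $\partial_u^2\Psi=0$. So $\Psi=\Lambda(x)u+h_0(x)$, with $\Lambda(x)$ invertible.

\smallskip\noindent\emph{Polynomials are preserved.}
Each $F^j$ is now affine in $(u,A^1,\dots,A^j)$. By boundedness, the linear part of $F^{m+1}$ involves only $A^{m+1}$. Let $P:G\to W$ be a polynomial of degree at most $m$, and let $\gamma^j(x)$ be the linear part of $F^j$ evaluated at $\J^jP(x)$. Then $\gamma^{m+1}=0$, and $v\gamma^j=Nv\rc\gamma^{j+1}$ by \eqref{eq:rec}. Hence $v(\gamma^j\circ\psi)=v\rc\gamma^{j+1}\circ\psi$. So all horizontal derivatives of order $m+1$ of $\gamma^0\circ\psi=(\Lambda P)\circ\psi$ vanish. This function is therefore a polynomial of degree at most $m$.

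\smallskip\noindent\emph{Conclusion.}
Let $\alpha\in V_1^*\setminus\{0\}$ and $\kappa=\alpha(\bar\psi)$, a nonconstant function. For every entry $\ell$ of $\Lambda\circ\psi$ and $0\le j\le m$, the function $\ell\kappa^j$ is a polynomial of degree at most $m$. Since $m\ge1$, we can write $\kappa=a/b$ with coprime polynomials $a$ and $b$. Then $b^m$ divides $\ell$, say $\ell=b^m\ell'$. Both $\ell'a^m$ and $\ell'b^m$ have degree at most $m$, and $a$, $b$ are not both constant. So $\ell'$ is constant, and $a$ and $b$ have degree at most $1$.

Thus $\Lambda\circ\psi$ is $b^m$ times a constant matrix. It is invertible everywhere, so the affine function $b$ has no zeros and is constant. Hence $\Lambda$ is constant, and $\kappa$ is affine in $\bar x$ for every $\alpha$. So $D\psi$ is constant. Integrating along horizontal curves shows that $\psi$, and with it $\phi$, is a graded automorphism followed by a left translation. By uniqueness of the prolongation, \eqref{eq:global} holds with $h=h_0\circ\psi$.
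\end{proof}

\section{Embedding of Carnot Groups into Jet Spaces}\label{sec:emb}

The construction is a graded, infinitesimal form of the Krasner--Kaloujnine embedding of an extension into a wreath product \cite{KK}. We use the polynomial model of \cite{NW}. In it, the $i$-th layer of the Lie algebra of $\J^m(G;W)$ consists of the pairs $(v,P)$ with $v\in V_i$ and $P:G\to W$ homogeneous of degree $m+1-i$. The bracket is
\[
[(v,P),(v',P')]=([v,v'],v'^\dagger P-v^\dagger P'),
\]
where $\dagger$ denotes right-invariant fields.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\frk a=\bigoplus_{j>t}\frk h_j$. If $G$ has step at most $t$, the layers of $\J^m(G;W)$ beyond the $t$-th lie in the abelian algebra $\HD^{\le m}$. So the condition is necessary.

Suppose that $\frk a$ is abelian, and let $H'=H/\exp\frk a$. Choose a smooth section $\varsigma:H'\to H$ that commutes with dilations, and use the coordinates $(x,u)\mapsto\varsigma(x)\exp u$ on $H$. Right-invariant fields are invariant under translations in $u$. Hence
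\[
X^\dagger=X'^\dagger+c_X(x)\cdot\partial_u,
\]
where $X'$ is the class of $X$ in $\frk h/\frk a$. From $[X^\dagger,Y^\dagger]=-[X,Y]^\dagger$ we get
\[
c_{[X,Y]}=Y'^\dagger c_X-X'^\dagger c_Y .
\]
For $X\in\frk h_i$, the $\frk h_j$-component $c_X^j$ is homogeneous of degree $j-i$. On $G=H'\times\R$, which has step $t$, define
\[
P_X(x,y)=\sum_{j>t}y^{\sigma-j}c^j_X(x).
\]
This polynomial is homogeneous of degree $\sigma-i$. So $X\mapsto(X',P_X)$ is a graded homomorphism into the Lie algebra of $\J^{\sigma-1}(G;\frk a)$. It is injective, because $c_X(e)=X$ for $X\in\frk a$.

If $2(t+1)>\sigma$, then $\frk a$ is abelian. For strictly upper triangular matrices of size $\sigma+1$, we have $[\frk h_j,\frk h_j]\ne0$ whenever $2j\le\sigma$. So $\lfloor\sigma/2\rfloor$ is optimal.
\end{proof}

\section{Examples}\label{sec:ex}

In the first two examples, $G$ is abelian and $\dim W\ge2$. Thus $m_0=0$ and $\J^0=\R^d$ with $d=Q_0$. We work near $z=0$.

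\subsection{The exponent $p=\infty$}
Let $m\ge1$ and $f(z)=(1+z_1^m\log|z|)\,z$; the logarithmic factor is the classical device of \cite{DM}. This map is a local diffeomorphism of class $S^{m+1,p}$ for all $p<\infty$. For $X\in\R^d$ with first coordinate $X_1$,
\[
Xf=X+O(|z|\,|\log|z||),\qquad X^{m+1}f=(m+1)!\,X_1^m\log|z|\;X+O(1).
\]
So $X^{m+1}f\wedge Xf$ is bounded, and the prolongation of $f$ to $\J^m$ is of class $S^{1,\infty}$. However, $f$ is not of class $S^{m+1,\infty}$.

\subsection{The exponent $p=Q_0$}
Let $f(z)=z\log(1/|z|)$. Then $Df=\log(1/|z|)\,M$, where
\[
M=I-\frac{z\otimes z}{|z|^2\log(1/|z|)} .
\]
The map $M$ is continuous, and $|\nabla M|\le C/(|z|\log(1/|z|))\in L^d$. Define $F(z,A)=(f(z),B)$ by $L_B=M(z)L_A$. This is an injective nondegenerate weak contact map of $\J^1$ of class $S^{1,d}$. But $Df$ is unbounded, and $f$ is not of class $S^{2,d}$.

\subsection{The range $m\le m_0$}
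For $m=0$, take $(x,u)\mapsto(x,\Psi(u))$ with $\Psi:W\to W$ bi-Lipschitz and not affine. For $m=m_0=1$, a graded automorphism of $\J^1$ that does not preserve the fibers over $\J^0$ is constructed in \cite{NW}. Both maps are quasiconformal, and neither has the form \eqref{eq:global}.

\begin{thebibliography}{99}
\bibitem{DM} K.~de Leeuw and H.~Mirkil, \emph{A priori estimates for differential operators in $L_\infty$ norm}, Illinois J. Math. 8 (1964), 112--124.
\bibitem{FR} V.~Fischer and M.~Ruzhansky, \emph{Quantization on nilpotent Lie groups}, Progr. Math. 314, Birkh\"auser, 2016.
\bibitem{Fo} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.
\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T. Tyson, \emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings}, J. Anal. Math. 85 (2001), 87--139.
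\bibitem{IV} D.~V. Isangulova and S.~K. Vodopyanov, \emph{Coercive estimates and integral representation formulas on Carnot groups}, Eurasian Math. J. 1 (2010).
\bibitem{KMX1} B.~Kleiner, S.~M\"uller and X.~Xie, \emph{Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups}, arXiv:2007.06694.
\bibitem{KMX2} B.~Kleiner, S.~M\"uller and X.~Xie, \emph{Sobolev mappings between nonrigid Carnot groups}, arXiv:2112.01866.
\bibitem{KK} M.~Krasner and L.~Kaloujnine, \emph{Produit complet des groupes de permutations et probl\`eme d'extension de groupes III}, Acta Sci. Math. (Szeged) 14 (1951), 69--82.
\bibitem{NW} S.~Nicolussi Golo and B.~Warhurst, \emph{Jet spaces over Carnot groups}, Rev. Mat. Iberoam. 39 (2023), 2289--2330; arXiv:2201.04534.
\bibitem{Pa} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) 129 (1989), 1--60.
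\bibitem{Vo} S.~K. Vodop'yanov, \emph{$\mathcal P$-differentiability on Carnot groups in different topologies and related topics}, Proceedings on Analysis and Geometry, Sobolev Institute Press, Novosibirsk, 2000.
\bibitem{Wa1} B.~Warhurst, \emph{Contact and quasiconformal mappings on real model filiform groups}, Bull. Austral. Math. Soc. 68 (2003), 329--343.
\bibitem{Wa2} B.~Warhurst, \emph{Jet spaces as nonrigid Carnot groups}, J. Lie Theory 15 (2005), 341--356.
\bibitem{Xie} X.~Xie, \emph{Quasiconformal maps on model Filiform groups}, Michigan Math. J. 64 (2015); arXiv:1308.3027.
\end{thebibliography}
\end{document}
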